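\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{THEOREM}[section]
\newtheorem{lemma}[theorem]{LEMMA}
\newtheorem{corollary}[theorem]{COROLLARY}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\HH}{HH}

\begin{document}

\title{Gradings and the first Hochschild cohomology group of a schurian
cluster-tilted algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the exact sequence of Assem and Redondo, which compares
the first Hochschild cohomology group of a schurian cluster-tilted algebra with
that of an underlying tilted algebra. The proof treats derivations as gradings.
It needs neither tilting theory nor a description of the relations.
\end{abstract}

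\section{Introduction}

Cluster-tilted algebras \cite{BMR} are the endomorphism algebras of tilting
objects in the cluster categories of \cite{BMRRT,CCS}. By \cite{ABS}, they are
exactly the trivial extensions $B=C\ltimes E$, where $C$ is tilted and
$E=\Ext^2_C(DC,C)$. For schurian $B$, Assem and Redondo divided the arrows of $B$
which do not come from $C$ into equivalence classes. Writing $n_{B,C}$ for the
number of classes, they obtained the following result \cite[Theorem 1.1]{AR}.

\begin{theorem}\label{main}
Suppose that $C$ is a tilted algebra over an algebraically closed field $k$, and
that the cluster-tilted algebra $B=C\ltimes\Ext^2_C(DC,C)$ is schurian. Then one
has an exact sequence of $k$-vector spaces
\[0\to\HH^1(C)\to\HH^1(B)\to k^{n_{B,C}}\to0.\]
\end{theorem}

Our purpose is to simplify the proof. Its one real difficulty is to extend a
derivation from $C$ to $B$. In \cite{AR}, the extension is prescribed on the
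arrows, and the study of the relations rests on a six-case lemma excluding certain
walks from the quiver. A formula on the arrows must be shown to respect the
relations of $B$. This is done for all cluster-tilted algebras in
\cite[Section 3]{ABIS}, by a computation based on Keller's description of the
relations by a potential; see also \cite{ARS} for the tame case. The work closest
to ours is the homological proof of Assem, Gatica, Schiffler and Taillefer. They
derive a lifting criterion from the double complex of \cite{CMRS}, and verify it
for every bimodule $\Ext^m_C(DC,C)$, see \cite[Theorem 3.14]{AGST}. A separate
analysis then expresses the remaining term as $\mathrm{H}^1(B,E)$, which has still
to be computed in order to reach Theorem \ref{main}.

These later papers go beyond the schurian case. Within that case, their
computations can be replaced by one observation. A normalized derivation of $C$ is
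a grading by the additive group of $k$, and $\Ext$ of graded modules is graded.
Thus $B$ is graded, and this grading is the required derivation. There is no
relation of $B$ and no cochain identity to check. Everything else follows from
$E^2=0$ and the definition of a schurian algebra.

The ingredients are not new. For the link between diagonalizable derivations and
gradings, see \cite{FGM} and, in the schurian setting, \cite{CRS}. Amiot and
Oppermann \cite[Section 8]{AO} pass from a $\mathbb Z$-grading of an algebra of
global dimension at most two to a grading of the associated Jacobian algebra, and
the action of arbitrary derivations on $\Ext$ is studied in \cite{SA}. The map
$\HH^1(B)\to\HH^1(C)$ used below is the one of \cite{ABIS,AGST,ARS}. Our
contribution is the use of gradings to prove Theorem \ref{main}, without appeal to
any result of the papers just discussed.

Section 2 fixes the notation and extends derivations from $C$ to $B$. Section 3
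counts the derivations of $B$ vanishing on $C$. In Section 4 we deduce the theorem,
and then recover the explicit formula of \cite{AR} as a consequence.

\section{Preliminaries}

\subsection{Notations}\label{notations}

As in \cite{AR}, the field $k$ is algebraically closed, of any characteristic, and
all algebras are finite dimensional, basic and connected. Modules are right
modules, all modules and bimodules are finite dimensional, and $D=\Hom_k(-,k)$.
Write an algebra as $A=kQ/I$ with $I$ admissible, and let $e_x$ be the idempotent
at the point $x\in Q_0$. A path is \emph{non-zero} if it is not in $I$, and two
paths are \emph{parallel} if they share their source and their target. We call $A$
\emph{schurian} when $\dim_k e_xAe_y\le1$ for all $x,y$. In this case, any non-zero
path from $x$ to $y$ spans $e_xAe_y$.

Let $\Der_0A$ be the space of \emph{normalized} derivations, namely those
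vanishing on all the $e_x$, and let $\Int_0A$ consist of the inner ones among
them. Any derivation $\delta$ agrees on the $e_x$ with the inner derivation
$[\sum_y\delta(e_y)e_y,-]$, whence the usual formula
$\HH^1(A)=\Der_0A/\Int_0A$. For schurian $A$, we have the following two facts.

\begin{itemize}
\item[(a)] Every $\delta\in\Der_0A$ acts on each $e_xAe_y$ by a scalar, because
$\delta(e_xae_y)=e_x\delta(a)e_y$. In particular, $\delta$ is diagonalizable.
\item[(b)] $\Int_0A$ consists of the maps $[a,-]$ with $a=\sum_xa_xe_x$ and
$a_x\in k$. Indeed, the elements commuting with all the $e_x$ form the space
$\bigoplus_xe_xAe_x=\bigoplus_xke_x$. Such a map multiplies an arrow $x\to y$ by
$a_x-a_y$.
\end{itemize}

\subsection{Gradings}

All gradings are by the additive group of $k$. Thus, a grading of an algebra is a
decomposition $A=\bigoplus_{g\in k}A_g$ with $A_gA_h\subseteq A_{g+h}$. The linear
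map multiplying each $A_g$ by $g$ is then a derivation, called the \emph{Euler
derivation}. Conversely, the eigenspaces of a diagonalizable derivation form a
grading. Both assertions amount to the identity $(g+h)ab=(ga)b+a(hb)$.

If $V,W$ are finite dimensional graded spaces, then so are $V\otimes_kW$ and
$\Hom_k(V,W)$: the space $V_g\otimes W_h$ has degree $g+h$, and a map $f$ has
degree $g$ if $f(V_h)\subseteq W_{g+h}$ for all $h$. Taking $W=k$ in degree $0$
grades $DV$. A \emph{graded bimodule} is a bimodule $M=\bigoplus_gM_g$ such that
$A_gM_hA_l\subseteq M_{g+h+l}$.

Recall that the trivial extension $C\ltimes E$ of an algebra $C$ by a bimodule $E$
is the space $C\oplus E$ with the product $(c,u)(c',u')=(cc',cu'+uc')$.

\begin{lemma}\label{extend}
Let $C$ be an algebra and $E=\Ext^2_C(DC,C)$. Every grading of $C$ extends to
$C\ltimes E$. Hence every diagonalizable derivation of $C$ extends to a derivation
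of $C\ltimes E$.
\end{lemma}

\begin{proof}
If $M$ is a graded $C$-$C$-bimodule, then so is $M\otimes_kC$, with the actions
$c(m\otimes z)c'=cm\otimes zc'$. It is free as a right module. The multiplication
$M\otimes_kC\to M$ is a degree-preserving surjection of bimodules, so its kernel is
again a graded bimodule. Starting from the graded bimodule $DC$ and iterating, we
get a resolution $P_\bullet\to DC$ by graded bimodules which are free on the right,
with degree-preserving differentials.

The bimodule $E$ is the second cohomology of $\Hom_C(P_\bullet,C)$, the actions
being $(cfc')(p)=cf(c'p)$. The homogeneous components of a $C$-linear map are
$C$-linear, so each $\Hom_C(P_i,C)$ is a graded space. The actions add degrees and
the differentials preserve them. Therefore $E$ is a graded bimodule, and the spaces
$C_g\oplus E_g$ form a grading of $C\ltimes E$. For the last statement, grade $C$
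by the eigenspaces and take the Euler derivation of $C\ltimes E$.
\end{proof}

\section{Arrow equivalence}

In this section, $B=C\ltimes E$ is any schurian trivial extension. Since $E^2=0$,
we have $\rad B=\rad C\oplus E$, so the idempotents $e_x$ of $C=kQ/I$ also serve
for $B=k\tilde Q/\tilde I$. The space $e_xBe_y=e_xCe_y\oplus e_xEe_y$ has dimension
at most one. Hence $C$ is schurian and
\begin{equation}\label{dichotomy}
\text{each $e_xBe_y$ is contained in $C$ or in $E$.}
\end{equation}
Because $C\cap\rad^2B=\rad^2C$, the arrows of $\tilde Q$ lying in $C$ are exactly
those of $Q$. They are called \emph{old}. The others lie in $E$ and are called
\emph{new}. The following statement, which corresponds to \cite[Lemma 3.1]{AR}, is
now immediate.

\begin{lemma}\label{paths}
Two parallel non-zero paths of $B$ contain the same number of new arrows, counted
with multiplicity, and this number is $0$ or $1$.
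\end{lemma}

\begin{proof}
A path with no new arrow lies in $C$, a path with one lies in $E$, and a path with
more lies in $E^2=0$. Now apply \eqref{dichotomy}.
\end{proof}

For new arrows $\alpha,\alpha'$, write $\alpha\sim\alpha'$ if some non-zero path
containing $\alpha$ is parallel to some non-zero path containing $\alpha'$. Let
$\approx$ be the equivalence relation generated by $\sim$, and $n_{B,C}$ the number
of its classes.

This is the invariant of \cite[Section 3]{AR}, where it is defined through binomial
relations. Indeed, as $B$ is schurian, two distinct non-zero paths $w,w'$ are
parallel exactly when there is a relation $aw+a'w'\in\tilde I$ with $a,a'\in k^*$.
A binomial relation is always understood to be minimal, that is, to involve
non-zero paths. This convention is implicit in \cite{AR} and explicit in
\cite{ABIS,ARS}; see also Example \ref{example}.

\begin{lemma}\label{kernel}
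The space $K$ of derivations of $B$ vanishing on $C$ is isomorphic to
$k^{n_{B,C}}$.
\end{lemma}

\begin{proof}
A derivation $\delta\in K$ is normalized, so it multiplies each new arrow $\alpha$
by a scalar $\mu_\alpha$, and these scalars determine $\delta$. A non-zero path
containing $\alpha$ has no other new arrow, so it too is multiplied by
$\mu_\alpha$. Since parallel non-zero paths are proportional, $\mu$ is constant on
the classes of $\approx$.

Conversely, let $\mu$ be constant on these classes. Give the old arrows degree $0$,
each new arrow $\alpha$ degree $\mu_\alpha$, and each path the sum of the degrees
of its arrows. By Lemma \ref{paths} and the definition of $\sim$, all non-zero
paths from $x$ to $y$ have the same degree. Place $e_xBe_y$ in that degree. As
degrees add under concatenation, this is a grading of $B$. Its Euler derivation
lies in $K$ and has the scalars $\mu_\alpha$.
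\end{proof}

\section{The main result and its consequences}

We now prove Theorem \ref{main}. The assumption that $C$ is tilted is not needed.

\begin{theorem}\label{general}
Let $C$ be an algebra for which $B=C\ltimes\Ext^2_C(DC,C)$ is schurian. Restriction
of derivations induces an exact sequence
\[0\to k^{n_{B,C}}\to\HH^1(B)\xrightarrow{\ \varphi\ }\HH^1(C)\to0,\]
and any linear section $\zeta$ of $\varphi$ gives an exact sequence
\[0\to\HH^1(C)\xrightarrow{\ \zeta\ }\HH^1(B)\to k^{n_{B,C}}\to0.\]
\end{theorem}

\begin{proof}
By \ref{notations}(a), a normalized derivation of $B$ acts by a scalar on each
$e_xCe_y$, so it preserves $C$. The restriction map $\Der_0B\to\Der_0C$ has kernel
$K$, and it is onto by \ref{notations}(a) and Lemma \ref{extend}.

By \ref{notations}(b), it sends $\Int_0B$ onto $\Int_0C$. It is also injective on
$\Int_0B$: if $[\sum_xa_xe_x,-]$ vanishes on $C$, then all the $a_x$ are equal,
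because $Q$ is connected, and so this derivation is zero. Passing to the quotients,
we get a surjection $\varphi$ whose kernel is isomorphic to $K$, hence to
$k^{n_{B,C}}$ by Lemma \ref{kernel}. Finally, a section of $\varphi$ is injective,
and its cokernel is isomorphic to the kernel of $\varphi$.
\end{proof}

The proof of Theorem \ref{main} is complete. As a complement, we show that Lemma
\ref{extend} produces the very injection written down in \cite{AR}. Only here do we
use that a tilted algebra $C=kQ/I$ has an acyclic quiver and global dimension at
most two \cite[VIII.3]{ASS}. Let $R$ be a minimal generating set of $I$ made of
monomial and binomial relations. By \cite[Theorem 2.6]{ABS}, the new arrows
$x\to y$ correspond bijectively to the elements of $R$ going from $y$ to $x$.

\begin{corollary}
Let $B,C$ be as in Theorem \ref{main}. Let $\delta\in\Der_0C$ multiply each old
arrow $\beta$ by $\lambda_\beta$, and let $\tilde\delta$ be the extension
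constructed in Lemma \ref{extend}. If the new arrow $\alpha$ corresponds to
$\rho\in R$, and the path $\beta_1\cdots\beta_r$ occurs in $\rho$, then
\[\tilde\delta(\alpha)=-(\lambda_{\beta_1}+\dots+\lambda_{\beta_r})\,\alpha.\]
Moreover, $\delta\mapsto\tilde\delta$ induces a linear section of $\varphi$.
\end{corollary}

\begin{proof}
Grade $kQ$ by the $\lambda_\beta$. The projection $kQ\to C$ preserves degrees, so
$I$ is graded, and $\rho$ is homogeneous of degree $g=\sum_i\lambda_{\beta_i}$. Let
$J$ be the arrow ideal of $kQ$ and $T=I/(IJ+JI)$. Since $J$ is nilpotent and $R$ is
minimal, Nakayama's lemma shows that $\rho$ is non-zero in $T$.

Write $\alpha\colon x\to y$, and place the simple modules $S_x,S_y$ in degree $0$.
By the comparison theorem for graded projective resolutions, the grading of $\Ext$
is independent of the resolution and is functorial. As $\Ext^3_C$ vanishes, the
inclusion $S_y\to D(Ce_y)$ and the projection $e_xC\to S_x$ therefore induce a
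degree-preserving surjection
\[k\alpha=e_xEe_y=\Ext^2_C(D(Ce_y),e_xC)\longrightarrow\Ext^2_C(S_y,S_x).\]
The two middle terms of the graded exact sequence
\[0\to e_yI/e_yJI\to e_yJ/e_yJI\to e_yC\to S_y\to0\]
are projective, and $I\subseteq J^2$. Hence, as graded spaces,
\[\Ext^2_C(S_y,S_x)\cong\Hom_C(e_yI/e_yJI,S_x)\cong D(e_yTe_x).\]
The last space is non-zero in degree $-g$, so $\alpha$ has degree $-g$.

The resulting formula is linear in $\delta$. For $\delta=[a,-]$ as in
\ref{notations}(b), it gives $\tilde\delta(\alpha)=(a_x-a_y)\alpha$, so that
$\tilde\delta=[a,-]$ on $B$. Thus $\delta\mapsto\tilde\delta$ passes to cohomology,
where it is a section of $\varphi$.
\end{proof}

\subsection{Example}\label{example}

We revisit the example of \cite[2.3]{AR}. The quiver of $C$ consists of two
parallel paths $\alpha\beta\gamma$ and $\alpha'\beta'\gamma'$ meeting only at their
ends, and the relations are $\alpha\beta=\alpha'\beta'=0$. In $B$, two new arrows
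$\eta,\eta'$ complete the oriented triangles $\alpha\beta\eta$ and
$\alpha'\beta'\eta'$, and $\tilde I$ is generated by the paths of length two inside
each triangle.

No two distinct non-zero paths are parallel. Hence $n_{B,C}=2$, and any choice of
degrees for the arrows defines a grading. Both algebras have six points, so
$\Int_0$ has dimension $5$. We get $\dim_k\HH^1(C)=6-5=1$ and
$\dim_k\HH^1(B)=8-5=3$, in agreement with the theorem. Note that
$\alpha\beta\eta+\alpha'\beta'\eta'$ belongs to $\tilde I$, being a sum of two zero
paths. Counting it as a binomial relation would identify $\eta$ with $\eta'$, so the
minimality convention of Section 3 is necessary for the statement of
Theorem \ref{main}.

\begin{thebibliography}{99}

\bibitem{AO} C. Amiot and S. Oppermann, Cluster equivalence and graded derived
equivalence, Doc. Math. 19 (2014), 1155--1206; arXiv:1003.4916.

\bibitem{ABS} I. Assem, T. Br\"ustle and R. Schiffler, Cluster-tilted algebras as
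trivial extensions, Bull. Lond. Math. Soc. 40 (2008), 151--162.

\bibitem{ABIS} I. Assem, J. C. Bustamante, K. Igusa and R. Schiffler, The first
Hochschild cohomology group of a cluster-tilted algebra revisited, Internat. J.
Algebra Comput. 23 (2013), 729--744; arXiv:1209.2146.

\bibitem{AGST} I. Assem, M. A. Gatica, R. Schiffler and R. Taillefer, Hochschild
cohomology of relation extension algebras, J. Pure Appl. Algebra 220 (2016),
2471--2499; arXiv:1507.06142.

\bibitem{AR} I. Assem and M. J. Redondo, The first Hochschild cohomology group of a
schurian cluster-tilted algebra, Manuscripta Math. 128 (2009), 373--388. Our
references are to the preprint of December 2007, arXiv:0712.2962.

\bibitem{ARS} I. Assem, M. J. Redondo and R. Schiffler, On the first Hochschild
cohomology group of a cluster-tilted algebra, Algebr. Represent. Theory 18 (2015),
1547--1576; arXiv:1204.1607.

\bibitem{ASS} I. Assem, D. Simson and A. Skowro\'nski, Elements of the
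Representation Theory of Associative Algebras, Vol. 1, London Math. Soc. Student
Texts 65, Cambridge University Press, 2006.

\bibitem{BMRRT} A. B. Buan, R. Marsh, M. Reineke, I. Reiten and G. Todorov, Tilting
theory and cluster combinatorics, Adv. Math. 204 (2006), 572--618.

\bibitem{BMR} A. B. Buan, R. Marsh and I. Reiten, Cluster-tilted algebras, Trans.
Amer. Math. Soc. 359 (2007), 323--332.

\bibitem{CCS} P. Caldero, F. Chapoton and R. Schiffler, Quivers with relations
arising from clusters ($A_n$ case), Trans. Amer. Math. Soc. 358 (2006), 1347--1364.

\bibitem{CMRS} C. Cibils, E. Marcos, M. J. Redondo and A. Solotar, Cohomology of
split algebras and of trivial extensions, Glasg. Math. J. 45 (2003), 21--40.

\bibitem{CRS} C. Cibils, M. J. Redondo and A. Solotar, Fundamental group of
Schurian categories and the Hurewicz isomorphism, Doc. Math. 16 (2011), 581--595;
arXiv:1010.6296.

\bibitem{FGM} D. R. Farkas, E. L. Green and E. N. Marcos, Diagonalizable
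derivations of finite-dimensional algebras II, Pacific J. Math. 196 (2000),
341--352.

\bibitem{SA} M. Su\'arez-\'Alvarez, A little bit of extra functoriality for Ext and
the computation of the Gerstenhaber bracket, J. Pure Appl. Algebra 221 (2017),
1981--1998; arXiv:1604.06507.

\end{thebibliography}

\end{document}
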